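\documentclass[prd,12pt,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Sharp bounds on the fluctuations of conserved charges in a hadron gas with arbitrary repulsive mean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far repulsive mean fields can lower the susceptibilities of a hadron resonance gas when every pair of species has its own coupling. For baryons with Boltzmann statistics that interact among themselves and feel potentials of at most $T/4$, we obtain the exact minimum of $\chi_6^B/\chi_2^B$ at given $\chi_4^B/\chi_2^B$. It contains no parameter, does not depend on the mass spectrum, and holds at finite chemical potentials. In particular $\chi_6^B/\chi_2^B>-0.354$, and $\chi_6^B$ can be negative only if $\chi_4^B/\chi_2^B<0.729$. We also give sharp lower bounds on all higher Fourier coefficients of the baryon density, at any coupling strength. For mesons with Bose statistics we show that, for $T\le m_\pi$, a repulsion insensitive to the sign of the charge lowers $\chi_4^Q$ by at most $7.33$ times the amount by which it lowers $\chi_2^Q$. Lattice QCD can thus test the whole class of models without a fit.
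\end{abstract}

\maketitle

\section{Introduction}

At small baryon density, strongly interacting matter passes from hadrons to quarks and gluons through a crossover~\cite{Aoki}. Fluctuations of baryon number $B$, electric charge $Q$ and strangeness $S$ are among its best probes, since they are accessible both in lattice QCD (LQCD) and in heavy-ion collisions. A negative sixth order baryon susceptibility has been proposed as a remnant of chiral criticality~\cite{Friman}, and LQCD does find negative values near the crossover~\cite{Bazavov}. To interpret them one has to know what ordinary hadronic interactions can produce.

The usual reference is the hadron resonance gas (HRG), in which resonances account for attraction. Repulsion is added through an excluded volume~\cite{VGS,VPFKS} or a density dependent mean field~\cite{Olive,HP}. Pal, Kadam, Mishra and Bhattacharyya~\cite{Pal} used one mean field coupling $K_B$ for baryons and another, $K_M$, for mesons. They obtained a good description of baryon cumulants up to fourth order, also at finite density. Their $\chi_4^Q$ stayed above the data, and they suggested that a stronger mesonic repulsion might help. We call their choice of couplings the uniform model.

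Later studies constrained these couplings further~\cite{Pal23}, and found that the data favour a weaker repulsion for strange baryons~\cite{Karthein,VKM}. The lattice results have also improved. Sixth and higher order baryon cumulants are known precisely in small volumes~\cite{WB24,Adam}. The continuum limit of $\chi_4^Q$ lies well below the ideal HRG value, although $\chi_2^Q$ agrees with the ideal HRG above $130$~MeV~\cite{WB26}. Most hadronic couplings and part of the spectrum are unknown, however. When a particular model fails, it is not clear whether another choice would succeed.

The analytic results closest to ours concern a single coupling. Huovinen and Petreczky~\cite{HP} computed baryon cumulants to first order in $K_B$, and Taradiy et al.~\cite{Taradiy} solved the uniform Boltzmann model with the Lambert function. Cumulants of multi-component models up to fourth order are available as solutions of linear systems~\cite{VMA}. For a one-component repulsive gas, bounds on cluster coefficients go back to Groeneveld~\cite{Groeneveld}.

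In the present work we optimize over all spectra and all repulsive coupling matrices. The main result, Eq.~(\ref{main}), is a sharp lower bound on the sixth order baryon cumulant. The limiting curve is that of the known uniform model. What is new, to our knowledge, is that no species dependence can take the system below it.

Section~\ref{model} sets up the model and derives the exact susceptibilities. Section~\ref{results} states, proves and discusses the bounds, and Sec.~\ref{summary} summarizes them. One elementary inequality is proved in the Appendix.

\section{Hadron resonance gas model with a general repulsive mean field}
\label{model}

We work at fixed $T$ and measure energies in units of $T$ and densities in units of $T^3$. Let $p_a(\nu)$ be the ideal gas pressure of species $a$ at chemical potential $\nu$. For a boson of mass $m_a$ and degeneracy $d_a$,
\begin{equation}
p_a(\nu)=\frac{d_a m_a^2}{2\pi^2T^2}\sum_{k\ge1}\frac{K_2(km_a/T)}{k^2}\,e^{k\nu},
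\label{bose}
\end{equation}
where $K_2$ is the Bessel function. For fermions the terms alternate in sign. The Boltzmann approximation keeps $k=1$, so that $p_a=\phi_ae^\nu$.

The number of species is finite but arbitrary. The interaction is any symmetric matrix with entries $K_{ab}\ge0$, which need not be positive definite. With $\hat\mu_a=(B_a\mu_B+Q_a\mu_Q+S_a\mu_S)/T$, the model is
\begin{gather}
U_a=\sum_bK_{ab}n_b,\qquad \nu_a=\hat\mu_a-U_a,\qquad n_a=p_a^{(1)}(\nu_a),
\label{gap}\\
\frac{P}{T^4}=\sum_ap_a(\nu_a)+\frac12\sum_{a,b}K_{ab}n_an_b .
\end{gather}
Here $p^{(j)}$ is the $j$th derivative, and $\partial(P/T^4)/\partial\hat\mu_a=n_a$. Masses and couplings may depend on $T$. We consider locally stable solutions, for which $W^{-1}+K$ is positive definite, with $W=\mathrm{diag}(p_a^{(2)})$.

The susceptibilities of a charge $X$ are $\chi_j^X=\partial^j(P/T^4)/\partial(\mu_X/T)^j$, with the other chemical potentials held fixed. We write $R_{jl}=\chi_j^B/\chi_l^B$.

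Let $c_a$ be the charge of species $a$, let a prime denote $\partial/\partial(\mu_X/T)$, and put $u_a=\nu_a'$. Equation~(\ref{gap}) gives $(1+KW)u=c$. Hence $Wu=Cc$ with $C=(W^{-1}+K)^{-1}$, and $\chi_2=c^TCc$. Further differentiation uses
\[
C'=C\,\mathrm{diag}\!\left(p_a^{(3)}u_a/[p_a^{(2)}]^2\right)C,\qquad u'=-Mv,
\]
where $v_a=p_a^{(3)}u_a^2$ and $M=W^{-1}-W^{-1}CW^{-1}$. We obtain
\begin{equation}
\chi_2=\sum_ac_ap_a^{(2)}u_a,\qquad \chi_3=\sum_ap_a^{(3)}u_a^3,\qquad
\chi_4=\sum_ap_a^{(4)}u_a^4-3v^TMv .
\label{exact}
\end{equation}

Repulsion enters through the Schur test. For any real vector $f$,
\begin{equation}
|f^TKf|\le\frac12\sum_{a,b}K_{ab}n_an_b\left(\frac{f_a^2}{n_a^2}+\frac{f_b^2}{n_b^2}\right)=\sum_a\frac{U_a}{n_a}f_a^2 .
\label{schur}
\end{equation}
Inversion reverses the order of positive matrices. Therefore
\begin{equation}
C\ge\mathrm{diag}\,\frac{n_ap_a^{(2)}}{n_a+p_a^{(2)}U_a},\qquad
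M\le\mathrm{diag}\,\frac{U_a}{n_a+p_a^{(2)}U_a},
\label{CM}
\end{equation}
and Eq.~(\ref{exact}) gives
\begin{equation}
\chi_4\ge\sum_ag_au_a^4,\qquad g_a=p_a^{(4)}-\frac{3[p_a^{(3)}]^2U_a}{n_a+p_a^{(2)}U_a}.
\label{g}
\end{equation}
If the $g_a$ are positive, H\"older's inequality applied to $\chi_2$ eliminates $u$:
\begin{equation}
\chi_4\ge\chi_2^4\,\Big[\sum_a|c_ap_a^{(2)}|^{4/3}g_a^{-1/3}\Big]^{-3}.
\label{holder}
\end{equation}
This holds for any charge, statistics and chemical potentials. Equality is reached by a single particle--antiparticle pair at $\mu=0$.

For baryons we need two more orders. We make two assumptions:
\begin{itemize}
\item[(a)] Baryons obey Boltzmann statistics. Near the crossover at $\mu=0$ their occupation numbers are below $e^{-m_N/T}\simeq2\times10^{-3}$.
\item[(b)] As in Ref.~\cite{Pal}, baryons couple only to baryons and antibaryons only to antibaryons.
\end{itemize}
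By (b), mesons drop out of $\chi_j^B$, and even derivatives are unchanged if the sign of the antibaryon charge is reversed. For even $j$, $\chi_j^B$ therefore equals the cumulant $\kappa_j$ of baryons and antibaryons together, computed with $c_a=1$.

Define $\av f=\sum_an_af_a$, $(\cA f)_a=\sum_bK_{ab}n_bf_b$ and $\cR=(1+\cA)^{-1}$. Products of vectors are taken componentwise, and $\av{f\,\cR g}=\av{g\,\cR f}$. Put
\[
u=\cR1,\qquad y=\cR u^2,\qquad \psi=3uy-2u^3 .
\]
From $n'=nu$ we have $\cR'f=-(1-\cR)(u\,\cR f)$. It follows that $u'=y-u^2$ and $y'=\cR\psi-uy$. Starting from $\kappa_3=\av{u^3}$, these rules give
\begin{align}
\kappa_2&=\av u,\qquad \kappa_4=\av{3u^2y-2u^4},\qquad \kappa_5=\av{15uy^2-20u^3y+6u^5},\nonumber\\
\kappa_6&=\av{15y^3-90u^2y^2+90u^4y-24u^6}+10\av{\psi\,\cR\psi}.
\label{kappa}
\end{align}
If all $U_a$ equal $x$, then $u=1/(1+x)$, $y=u^3$, and
\begin{align}
R_{42}&=\Psi(u)\equiv3u^4-2u^3,\nonumber\\
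R_{62}&=\Phi(u)\equiv105u^8-210u^7+130u^6-24u^5 .
\label{uniform}
\end{align}
This is the uniform model at $\mu=0$.

\section{Results and discussion}
\label{results}

\subsection{Baryon number susceptibilities}

Our main result is the following. \emph{Assume (a), (b), and $U_a\le1/4$ for every baryon and antibaryon. Then, for any spectrum, any $K_{ab}\ge0$ and any real $\mu_B,\mu_Q,\mu_S$, there is a unique $x\in[0,1/4]$ with $R_{42}=(1-2x)/(1+x)^4$, and}
\begin{equation}
R_{62}\ \ge\ F(R_{42})\equiv\frac{1-22x+58x^2-24x^3}{(1+x)^8}.
\label{main}
\end{equation}
\emph{Equality holds if and only if $U_a=x$ for all $a$.}

The proof has four steps. We write each cumulant as an average of Eq.~(\ref{uniform}) over species plus a correction, and show that the convexity of the uniform curve outweighs the correction.

\emph{Step 1: the resolvent.} Stability follows from Eq.~(\ref{schur}). The map $f\mapsto1-\cA f$ is a contraction of the cube $0\le f_a\le1$ into itself. Its fixed point $u$ thus obeys $1-U_a\le u_a\le1$, so $u_a\in[3/4,1]$. Introduce
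\[
(f,g)=\av{ufg},\qquad (\cL f)_a=\sum_bK_{ab}n_bu_b(f_a-f_b).
\]
Since $\cA u=1-u$, we have $(1+\cA)(uf)=(1-\cL)f$. The operator $\cL$ is symmetric in this scalar product, and
\[
0\le(f,\cL f)=\frac12\sum_{a,b}K_{ab}n_au_an_bu_b(f_a-f_b)^2\le2\big(f,(1-u)f\big).
\]
With $\cS=(1-\cL)^{-1}-1$, it follows that
\begin{equation}
\cR=u(1+\cS),\qquad \cS1=0,\qquad 0\le\cS\le s(u)\equiv\frac{2(1-u)}{2u-1}.
\label{S}
\end{equation}

\emph{Step 2: fourth order.} Put $\epsilon=\cS u^2$, so that $y=u(u^2+\epsilon)$. Equation~(\ref{kappa}) becomes
\begin{equation}
\kappa_2=(1,1),\qquad \kappa_4=(1,\Psi(u))+3(u^2,\cS u^2).
\label{k4}
\end{equation}
Because $\cS1=0$, the last term is at most $3(1,s(u)(1-u^2)^2)\le3(1,1-u)$. Also $1-\Psi=(1-u)(1+u+u^2+3u^3)\ge3(1-u)$. Hence $R_{42}\le1$.

For a lower bound let $\eta=\max_aU_a$. In the Boltzmann case $g_a=n_a(1-2U_a)/(1+U_a)$, and Eq.~(\ref{CM}) gives $\kappa_2\ge\av1/(1+\eta)$. Equation~(\ref{holder}) then yields
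\begin{equation}
R_{42}\ge\frac{1-2\eta}{(1+\eta)^4}\ge\Psi(4/5).
\label{kurt}
\end{equation}
As $\Psi$ increases on $[4/5,1]$, there is a unique $\rho=1/(1+x)$ in this interval with $\Psi(\rho)=R_{42}$.

\emph{Step 3: sixth order.} By Eq.~(\ref{S}), $\av{\psi\,\cR\psi}\ge(\psi,\psi)$. Inserting this and $y=u(u^2+\epsilon)$ in Eq.~(\ref{kappa}), we find
\[
\kappa_6\ge\Big(1,\ \Phi(u)+h(u)\,\epsilon+15u^2\epsilon^2\,[3u(3u-2)+\epsilon]\Big),
\]
where $h(u)=225u^6-300u^5+90u^4$.

The square bracket is positive. Indeed $\epsilon=\cL(u^2+\epsilon)$, the rates in $\cL$ sum to $1-u_a\le1/4$, and $|u_a^2-u_b^2|\le7/16$. Thus $\max|\epsilon|\le\frac14(\frac7{16}+2\max|\epsilon|)$, that is $|\epsilon_a|\le7/32$, while $3u(3u-2)\ge9/16$. Therefore
\begin{equation}
\kappa_6\ge(1,\Phi(u))+(h(u),\cS u^2).
\label{k6}
\end{equation}

\emph{Step 4: comparison with a tangent.} For any $\rho\in[4/5,1]$ let $\lambda(\rho)$ be the slope $d\Phi/d\Psi$ at $\rho$, and define
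\begin{equation}
G(u)=\Phi(u)-\Phi(\rho)-\lambda(\rho)[\Psi(u)-\Psi(\rho)].
\label{G}
\end{equation}
For a constant $\sigma>3\lambda(\rho)$ put
\begin{equation}
\gamma=\sigma-3\lambda(\rho),\qquad q(u)=h(u)-h(\rho)-\sigma(u^2-\rho^2).
\label{q}
\end{equation}
Then $h-3\lambda(\rho)u^2$ equals $q+\gamma u^2$ up to a constant, which $\cS$ annihilates. Combining Eqs.~(\ref{k4}) and (\ref{k6}), completing the square and using Eq.~(\ref{S}), we obtain
\begin{align}
\kappa_6-\Phi(\rho)\kappa_2-\lambda(\rho)[\kappa_4-\Psi(\rho)\kappa_2]
&\ge(1,G)+(q,\cS u^2)+\gamma(u^2,\cS u^2)\nonumber\\
&\ge(1,G)-\frac{(q,\cS q)}{4\gamma}\nonumber\\
&\ge\Big(1,\ G-\frac{s\,q^2}{4\gamma}\Big).
\label{tangent}
\end{align}
Only a function of the single number $u_a$ remains. The Appendix gives a $\sigma$ for which
\begin{equation}
G(u)>\frac{s(u)\,q(u)^2}{4\gamma}\qquad\text{for }u\in[3/4,1],\ u\ne\rho,
\label{scalar}
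\end{equation}
and both sides vanish at $u=\rho$. The left side of Eq.~(\ref{tangent}) is thus non-negative for every $\rho\in[4/5,1]$.

Taking $\rho$ from Step 2 gives $R_{62}\ge\Phi(\rho)$, which is Eq.~(\ref{main}). Equality forces $u_a=\rho$ for all $a$, and then $(1+\cA)u=1$ gives $U_a=x$. The converse is Eq.~(\ref{uniform}). This completes the proof.

\begin{table}[h]
\caption{The smallest $R_{62}$ allowed by Eq.~(\ref{main}) at given $R_{42}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
$x$ & 0 & 0.02 & 0.04 & 0.06 & 0.08 & 0.10 & 0.14\\
$R_{42}$ & 1 & 0.887 & 0.786 & 0.697 & 0.617 & 0.546 & 0.426\\
$F(R_{42})$ & 1 & 0.498 & 0.154 & $-0.073$ & $-0.217$ & $-0.300$ & $-0.354$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists the bound. The function $F$ changes sign at $x=0.0526$ and has its minimum, $-0.3537$, at $x=0.1406$. Consequently
\begin{equation}
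R_{62}>-0.354,\qquad\text{and}\qquad \chi_6^B<0\ \text{ requires }\ R_{42}<0.729 .
\label{floor}
\end{equation}
A species dependent potential, such as one that is weaker for hyperons, always raises $R_{62}$ above the uniform value at the same kurtosis.

The restriction $U_a\le1/4$ leaves considerable room. In the uniform model $x/(1+x)=K_BT^2\chi_2^B/2$, with $K_B$ in physical units. Taking $K_B=0.45$~GeV\,fm$^3$~\cite{Pal} and $\chi_2^B=0.1085$ at $T=155$~MeV~\cite{Bollweg} gives $x\simeq0.08$, one third of the limit.

Some restriction is necessary. Take two species with only $K_{12}\ne0$, and put $U=K_{12}\phi_1$ and $z=e^{\mu_B/T}$. Their pressure is $\phi_1z+\phi_2ze^{-Uz}+O(\phi_2^2)$. At $z=1$ and to first order in $\phi_2$,
\[
\kappa_6-5\kappa_4+4\kappa_2=\phi_2e^{-U}U^2(180-300U+135U^2-21U^3+U^4).
\]
This is negative at $U=1$, whereas Eq.~(\ref{tangent}) with $\rho=1$ makes it non-negative for $U_a\le1/4$. We do not claim that $1/4$ is the best threshold.

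\subsection{Finite and imaginary baryon chemical potential}

Equation~(\ref{main}) holds at every real chemical potential. It therefore applies on the line $n_S=0$, $n_Q/n_B=0.4$ used in Refs.~\cite{Pal,Bazavov}.

For $\mu_Q=\mu_S=0$ it also constrains the odd cumulants. These vanish at $\mu_B=0$, and Eq.~(\ref{tangent}) is linear in the even ones. We can integrate it from $0$ to $\mu_B$ at fixed $\rho$, provided $U_a\le1/4$ along the way. The ratio $R_{31}$ is a weighted average of $R_{42}$, so we may choose $\Psi(\rho)=R_{31}$. This gives
\begin{equation}
R_{51}\ge F(R_{31}).
\end{equation}
In addition, the coefficients of $(\mu_B/T)^2$ in $R_{42}$ and $R_{31}$ are $(R_{62}-R_{42}^2)/2$ and $(R_{62}-R_{42}^2)/6$, evaluated at $\mu_B=0$. At given kurtosis, the uniform model therefore has the steepest possible initial decrease of both ratios.

The HotQCD estimate on the pseudocritical line, at the density corresponding to $\sqrt{s_{NN}}=54.4$~GeV, is $R_{62}=-0.7(3)$~\cite{Bazavov}. Its central value cannot be reached with any spectrum or couplings that satisfy our assumptions. It lies only about one standard deviation below the floor in Eq.~(\ref{floor}), however, and comes from $N_\tau=8$ lattices. It is an indication and not an exclusion. The data of Refs.~\cite{WB24,Adam} are suited to a correlated test of the stronger Eq.~(\ref{main}), which we have not carried out.

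Imaginary $\mu_B$ gives a test that needs no limit on $U_a$. At $\mu_Q=\mu_S=0$ write $\chi_1^B=\sum_kb_k\sinh(k\mu_B/T)$. Then $b_k/2$ is the coefficient of $z^k$ in the density of baryons, and the $b_k$ are the measured Fourier coefficients when the series converges at $|z|=1$. \emph{Under (a) and (b), for any nonzero repulsive coupling matrix and all $k\ge3$,}
\begin{equation}
\alpha_k\equiv\frac{b_1^{k-2}\,b_k}{b_2^{k-1}}\ \ge\ \frac{k^{k-1}}{k!}.
\label{alpha}
\end{equation}
The uniform model attains equality~\cite{Taradiy}.

To see this, note that iteration of $n_a=\phi_az\exp(-\sum_bK_{ab}n_b)$ generates rooted trees:
\[
\frac{b_k}{2}=\frac{(-1)^{k-1}}{(k-1)!}\sum_{\mathcal T}w(\mathcal T),\qquad
w(\mathcal T)=\sum_{a_1,\dots,a_k}\prod_i\phi_{a_i}\prod_{ij\in\mathcal T}K_{a_ia_j}.
\]
The sum runs over the $k^{k-2}$ labelled trees on $k$ vertices. Put $\phi=\sum_a\phi_a=b_1/2$ and $E=\sum_{a,b}\phi_aK_{ab}\phi_b=-b_2/2$. Sidorenko's inequality for trees~\cite{Sidorenko} states that $w(\mathcal T)\ge E^{k-1}/\phi^{k-2}$, and Eq.~(\ref{alpha}) follows.

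The standard entropy proof of that inequality is short. Draw the $a_i$ from the Markov chain on $\mathcal T$ with edge distribution $\pi_{ab}=\phi_aK_{ab}\phi_b/E$ and marginal $\pi_a$. The summand of $w$ divided by its probability is $E^{k-1}\prod_i(\pi_{a_i}/\phi_{a_i})^{\deg i-1}$. Jensen's inequality, used twice, gives
\[
\ln w\ge(k-1)\ln E+(k-2)\sum_a\pi_a\ln\frac{\pi_a}{\phi_a}\ge(k-1)\ln E-(k-2)\ln\phi .
\]

By Eq.~(\ref{alpha}), the fugacity series has radius of convergence $z_c\le b_1/(e|b_2|)$. Its signs alternate, so Pringsheim's theorem places a singularity at $z=-z_c$. If $z_c>1$, the Taylor series in $\mu_B/T$ therefore has a radius of at most
\begin{equation}
\sqrt{\pi^2+\big[\ln(b_1/|b_2|)-1\big]^2}.
\end{equation}
The radius found for the uniform model in Ref.~\cite{Taradiy} is thus the largest one compatible with given $b_1$ and $b_2$.

The first cases of Eq.~(\ref{alpha}) are $\alpha_3\ge3/2$ and $\alpha_4\ge8/3$. The cluster expansion model~\cite{CEM} uses the free quark values $\alpha_3=1.39$ and $\alpha_4=2.20$, with which the lattice data are reported to be consistent. No repulsive mean field satisfying (a) and (b) reproduces these values.

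A violation of our baryon bounds would not by itself prove critical behaviour. The uniform excluded volume gas has $\alpha_3=9/8$~\cite{VPFKS,Taradiy}. At weak coupling $R_{62}-5R_{42}+4\simeq\frac{10}{3}\alpha_3(1-R_{42})^2$, so that gas also lies below Eq.~(\ref{main}). A violation would show that the data need something beyond pairwise repulsive mean fields among baryons. Candidates are hard core correlations, non-resonant attraction and chiral dynamics.

\subsection{Electric charge and strangeness susceptibilities}

We now consider mesons at $\mu=0$ with full Bose statistics, decoupled from the baryons. Let $X$ be $Q$ or $S$, so that $c_a=0,\pm1$. Let $\delta\chi_j=\chi_j^{\rm ideal}-\chi_j$ be the reduction of the mesonic contribution. \emph{Suppose the repulsion does not distinguish a meson from its antiparticle, $K_{ab}=K_{a\bar b}$. Then, for any coupling strength,}
\begin{equation}
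\delta\chi_4\le\Lambda\,\delta\chi_2,\qquad
\Lambda=\max_{a:\,c_a\ne0}\left[\frac{p_a^{(5)}(0)}{p_a^{(3)}(0)}+3\,\frac{p_a^{(3)}(0)}{p_a^{(1)}(0)}\right].
\label{meson}
\end{equation}
This class contains the model of Ref.~\cite{Pal} for every $K_M$.

For the proof, the symmetry gives $KWc=0$ and hence $u=c$. Thus $\delta\chi_2=\sum_ac_a^2\Delta_a$, where $\Delta_a=\int_{-U_a}^0p_a^{(3)}d\nu$. Equation~(\ref{g}) gives $\delta\chi_4\le\sum_ac_a^2[p_a^{(4)}(0)-g_a]$.

By Eq.~(\ref{bose}), both $p^{(5)}/p^{(3)}$ and $p^{(3)}/p^{(1)}$ are averages of $k^2$ with positive weights containing $e^{k\nu}$. They therefore increase with $\nu$. Using also $U_ap_a^{(3)}(-U_a)\le\Delta_a$, we find
\[
p_a^{(4)}(0)-p_a^{(4)}(-U_a)\le\frac{p_a^{(5)}(0)}{p_a^{(3)}(0)}\,\Delta_a,\qquad
\frac{[p_a^{(3)}(-U_a)]^2U_a}{n_a+p_a^{(2)}(-U_a)U_a}\le\frac{p_a^{(3)}(0)}{p_a^{(1)}(0)}\,\Delta_a .
\]
Adding the first inequality to three times the second proves Eq.~(\ref{meson}). The constant is the best possible. It is approached by a weak repulsion acting only within the particle--antiparticle pair that attains the maximum.

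For $k>l$ the ratio $K_2(k\zeta)/K_2(l\zeta)$ decreases with $\zeta$. The maximum is therefore set by the pion for $Q$ and by the kaon for $S$, and it grows with $T$. At $m/T=1$ the sums $\sum_kk^{j-2}K_2(k)$ are $1.778$, $2.429$ and $7.829$ for $j=1,3,5$. Hence
\begin{equation}
\delta\chi_4^Q\le7.33\,\delta\chi_2^Q\qquad(T\le m_\pi).
\end{equation}
For heavy mesons $\Lambda$ tends to $4$.

This limits the remedy suggested in Ref.~\cite{Pal}. At $T=135$~MeV, every reduction of $\chi_4^Q$ by $0.1$ lowers $\chi_2^Q$ by more than $0.013$. That is about three times the error of the lattice value $\chi_2^Q=0.285(4)$~\cite{Bollweg}. Baryonic repulsion is reported to have a negligible effect on both quantities at such temperatures~\cite{WB26}.

To the extent that $\chi_2^Q$ keeps its ideal value, no repulsion of this class can produce the deficit in $\chi_4^Q$ found in Ref.~\cite{WB26}. That work met the same conflict for one specific interaction, built from pion phase shifts. Mean fields that depend on the sign of the charge are not covered by Eq.~(\ref{meson}), but they remain subject to Eq.~(\ref{holder}).

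\section{Summary}
\label{summary}

We have studied the HRG with an arbitrary spectrum and an arbitrary matrix of repulsive mean field couplings. Our conclusions are as follows.

\begin{itemize}
\item For Boltzmann baryons that interact among themselves with potentials up to $T/4$, Eq.~(\ref{main}) gives the exact minimum of $\chi_6^B/\chi_2^B$ at given $\chi_4^B/\chi_2^B$. The ratio never falls below $-0.354$.

\item The bound holds at finite chemical potentials. For $\mu_Q=\mu_S=0$ the same curve bounds $\chi_5^B/\chi_1^B$ in terms of $\chi_3^B/\chi_1^B$.

\item At any coupling strength, the Fourier coefficients obey $\alpha_k\ge k^{k-1}/k!$. This limits the Taylor radius and rules out a repulsive mean field realization of the cluster expansion model.

\item Mesonic repulsion that is blind to the sign of the charge cannot lower $\chi_4^Q$ without lowering $\chi_2^Q$. Equation~(\ref{meson}) gives the best constant.

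\item If lattice data violate one of these inequalities, refitting couplings or adding resonances within the stated assumptions cannot restore agreement. The corresponding sixth order bound for excluded volume models, or with meson--baryon and baryon--antibaryon couplings, remains open.
\end{itemize}

\appendix
\section{Proof of Eq.~(\ref{scalar})}

Throughout, $u\in[3/4,1]$ and $\rho\in[4/5,1]$. Primes now denote ordinary derivatives.

\emph{The left side.} With $\xi=2u-1\in[1/2,1]$,
\[
\lambda(u)=\frac{\Phi'(u)}{\Psi'(u)}=\frac5{16}\left(\xi^{-1}-2-14\xi-4\xi^2+21\xi^3+14\xi^4\right).
\]
The second derivative of the bracket is $2\xi^{-3}-8+126\xi+168\xi^2>0$. Its first derivative at $\xi=1/2$ is $3/4$. So $\lambda'$ is positive and increasing, and so is $\Psi'=6u^2(2u-1)$.

Writing $u_t=tu+(1-t)\rho$, we have
\[
\Gamma(u,\rho)\equiv\frac{G(u)}{(u-\rho)^2}=\int_0^1dt\int_0^tdr\,\Psi'(u_t)\,\lambda'(u_r).
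\]
Thus $\Gamma$ increases in both arguments. With $\lambda(4/5)=-448/375$ and $w=u-4/5$, expansion of Eq.~(\ref{G}) gives
\begin{align}
\Gamma(u,4/5)={}&9.50272+(102.877\ldots)\,w+402.944\,w^2+788.16\,w^3\nonumber\\
&+835.6\,w^4+462\,w^5+105\,w^6 .
\label{Gam}
\end{align}

\emph{The choice of $\sigma$.} Let $H(\tau)=h(\sqrt\tau)$, and denote its divided differences by square brackets. We have $H''=1350\tau-1125\sqrt\tau+180$, which is positive and increasing on $[9/16,1]$. The second divided differences are therefore positive and increasing in each argument.

Put $\tau_0=16/25$ and choose $\sigma=H[\tau_0,\rho^2]$. Since $H'(\tau_0)=7.68$ and $H''(\tau_0)=144$,
\[
\sigma\ge7.68+72(\rho^2-\tau_0)\ge7.68+115.2\,(\rho-4/5).
\]
Convexity of $\lambda$ and $\lambda(1)=5$ give $3\lambda(\rho)\le-3.584+92.92\,(\rho-4/5)$. Hence $\gamma>11$.

\emph{The right side.} From Eq.~(\ref{q}),
\[
q=(u^2-\rho^2)(u^2-\tau_0)\,H[u^2,\tau_0,\rho^2].
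\]
Replacing $\rho$ by $1$ in the last factor and in $u+\rho$ gives $|q|\le|u-\rho|(1+u)J(u)$, where
\[
J(u)=|u^2-\tau_0|\,H[u^2,\tau_0,1]=\big|H[u^2,1]-H[\tau_0,1]\big|.
\]
It suffices to show that $\Gamma(u,4/5)>s(u)(1+u)^2J^2/44$. We use
\[
H[9/16,1]=40.38\ldots,\qquad H[\tau_0,1]=48.49\ldots,\qquad H'(1)=105 .
\]

For $u\le4/5$ we have $s\le1$, $(1+u)^2\le3.24$ and $J\le J(3/4)<8.2$. The right side is then below $5$. The left side is at least $\Gamma(3/4,4/5)>5.2$ by Eq.~(\ref{Gam}).

For $u\ge4/5$ we have $0\le w\le1/5$ and $H[1,\tau_0,1]<157$, so $J\le283w$. The ratio $(1+u)^2/(2u-1)$ decreases with $u$, so $s(u)(1+u)^2\le10.8\,(1/5-w)$. Since $w(1/5-w)\le1/100$, the right side is at most $197w$. The left side exceeds $9.5+102w+402w^2$. This is larger than $197w$ for all $w$, because $95^2<4\times9.5\times402$. Equation~(\ref{scalar}) follows.

\end{document}
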